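# Second sound in the momentum distribution of a breathing one-dimensional Bose gas: Frequency doubling at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature dynamics of the momentum distribution of a trapped one-dimensional Bose gas at any repulsive coupling, without assuming local thermal equilibrium. The gas carries two temperatures, one for each direction of sound. After a confinement quench they reduce to the single temperature of conventional hydrodynamics only in the quasicondensate and Tonks-Girardeau limits. Elsewhere the quench excites second sound, which is visible in the momentum distribution but drops out of the density. We prove that its lowest even mode lies strictly below the breathing mode at every finite coupling, and we give the frequency-doubling crossover for general coupling. At strong coupling, the amplitude of the new line in the zero-momentum peak tends to one fifth of that of the breathing line. Frequency doubling can then disappear and revive periodically, which the exact solution at infinite coupling does not show.

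---

The momentum distribution of a one-dimensional (1D) Bose gas is set by phase fluctuations. It depends on temperature even when the density profile is that of the ground state, and so it is a demanding test of finite-temperature hydrodynamics. After a confinement quench, its width can oscillate at twice the breathing frequency $\omega_B$ [1]. Bouchoule, Szigeti, Davis, and Kheruntsyan [2] explained the crossover to this frequency doubling in a quasicondensate, assuming that each fluid element stays thermal and keeps its entropy. Atas *et al.* [3] treated the Tonks-Girardeau (TG) gas, where the same description follows from an exact solution. In both limits the flow is a pure dilation and the temperature stays uniform, so neither tests how heat is transported.

At general coupling the appropriate theory is generalized hydrodynamics (GHD) [4], which reduces to the Euler equations at zero temperature [5]. Correlations have been computed on top of that zero-temperature flow [6], at finite temperature in the TG limit [7], and at finite temperature and coupling in equilibrium [8]. Reference [9] reduced low-temperature GHD to Navier-Stokes equations with one local temperature, noting that generalized temperatures are also produced. Dittrich *et al.* [10] showed that the stationary entropy wave of conventional hydrodynamics is absent from GHD in a uniform gas, and that its weight in a density pulse vanishes as $T^2$. Ballistic heat waves with separate left and right temperatures are known in conformal field theory [11]. Matveev and Andreev [12] predicted second sound in uniform 1D liquids; for bosons it becomes degenerate with first sound as $T\to0$.

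Here we solve the problem of Refs. [2,3] at low temperature for arbitrary coupling. We find that the trap separates the two sounds, and that the quench excites both. As a result, the single-temperature theory makes a relative error in the oscillations of the momentum distribution that survives as $T\to0$. Near the TG limit this error is of order unity.

We use two standard inputs: Euler-scale GHD, and the Luttinger-liquid form of the local one-body correlation function. The results are analytic, and the derivations are given in the Supplemental Material (SM).

***1. Transport equations for the two temperatures.***—We set $\hbar=m=k_B=1$ and consider the Lieb-Liniger gas [13] with coupling $g>0$. Its ground state at density $\rho$ has chemical potential $\mu$, sound velocity $c$, Luttinger parameter $K=\pi\rho/c$, and Fermi rapidity $q$. We define

$$\nu(\rho)=\frac{d\ln c}{d\ln\rho}.$$

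The gas starts in equilibrium at temperature $T_0$ in a harmonic trap of frequency $\omega_0$, with radius $X$, central density $\rho_0$, and $\gamma_0=g/\rho_0$. At $t=0$ the frequency is switched to $\omega_1$. Following Ref. [2], we use the parameters

$$\epsilon=\omega_0^2/\omega_1^2-1,\qquad A=\omega_0X\rho_0/T_0 .$$

We take the limit of a large cloud first. We then work to leading order in $T_0/c(\rho_0)^2$ at fixed $\gamma_0$ and $\omega_0t$.

For any quench amplitude, and as long as the flow is smooth, GHD in a potential $V(x,t)$ reduces to (SM I)

$$\partial_t\rho+\partial_x(\rho v)=0,\tag{1a}$$
$$\partial_tv+v\,\partial_xv=-\partial_x[\mu(\rho)+V],\tag{1b}$$
$$[\partial_t+(v\pm c)\partial_x]\ln T_\pm=-(1+\nu)\,\partial_xv .\tag{1c}$$

Here $v$ is the fluid velocity, and $T_\pm$ are the temperatures of right- and left-moving excitations. They satisfy $T_+=T_-$ at the edges of the cloud. The theory of Ref. [2] instead advects the entropy per particle, $\pi T/(3\rho c)$, with the fluid. This gives Eq. (1c) without the term $\pm c\,\partial_x$.

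To solve Eq. (1c), introduce the acoustic coordinate of the initial cloud,

$$\phi(x)=\Omega\int_{-X}^{x}\frac{dx'}{c},\qquad \frac{\pi}{\Omega}=\int_{-X}^{X}\frac{dx}{c}.\tag{2}$$

Thus $\Omega$ is the round-trip frequency of a sound ray. By Eq. (1a), Eq. (1c) is a continuity equation for $T_\pm/c$ with velocity $v\pm c$. Its solution is

$$T_\pm(x,t)=T_0\,\frac{c(x,t)}{\Omega}\,\big|\partial_x\Phi_\pm(x,t)\big| ,\tag{3}$$

where $\Phi_\pm$ is the initial coordinate $\phi$ of the ray that reaches $(x,t)$ with velocity $v\pm c$. Rays are reflected at the edges.

If $\nu$ is constant, the flow is a dilation, $v=x\dot\lambda/\lambda$, and Eq. (1c) gives $T_\pm=T_0/\lambda^{1+\nu}$. This is the scaling law of Ref. [2], with $\nu=1/2$ for a quasicondensate and $\nu=1$ for the TG gas.

No other case admits a single temperature. Inserting $v=\epsilon\omega_1^2xt+O(t^3)$ into Eq. (1c) gives

$$\ln(T_+/T_-)=\tfrac13\,\epsilon\omega_1^2t^3\,c\,\partial_x\nu+O(t^4).\tag{4}$$

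For every finite $\gamma_0>0$, one has $\nu<1$ inside the cloud and $\nu\to1$ at its edges (SM I A). Hence the two temperatures always separate.

***2. First and second sound in the trap.***—We now work to first order in $\epsilon$ and write $\omega$ for the trap frequency. Let $\xi(x,t)$ be the displacement of the fluid, so that $v=\dot\xi$. The function $u=\sqrt{\rho c}\,\xi$ vanishes at $\phi=0,\pi$ and obeys (SM II A)

$$\ddot u-\Omega^2\partial_\phi^2u+Uu=\epsilon\omega^2x\sqrt{\rho c},\qquad U=\frac{1-\nu}{2}\,\omega^2+\omega^4x^2\sqrt K\,\frac{d^2K^{-1/2}}{dq^2}.\tag{5}$$

Its eigenfrequencies $\varpi_1<\varpi_2<\dots$ are those of first sound. The dipole mode has $\varpi_1=\omega$, and the breathing mode has $\varpi_2=\omega_B$.

In SM II B we prove from the Bethe ansatz equations that $K^{-1/2}$ is a strictly convex function of $q$. Therefore $U>0$, and

$$\varpi_l>l\,\Omega\qquad\text{for all } l\ge1 \text{ and all } 0<\gamma_0<\infty .\tag{6}$$

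The relative change of the mean temperature is $\theta=(T_++T_-)/2T_0-1$. Taking the sum and difference of Eqs. (1c) and eliminating $T_+-T_-$, we find

$$\ddot\theta-\Omega^2\partial_\phi^2\theta=-(1+\nu)\,\partial_x\ddot\xi ,\tag{7}$$

with $\partial_\phi\theta=0$ at the edges and $\theta=\dot\theta=0$ initially. The free solutions are second-sound modes $\cos j\phi$ with frequencies $j\Omega$. Both sounds travel at the local speed $c$, but only first sound feels the potential $U$.

Decompose $x=\sum_l\xi_l(x)$ into first-sound modes, and define overlaps $M_{lj}$ by

$$(1+\nu)\,\partial_x\xi_l=\sum_jM_{lj}\cos j\phi .$$

By parity, only $l=2,4,\dots$ and $j=0,2,\dots$ occur. Equations (5) and (7) then have the solution

$$\xi=\epsilon\omega^2\sum_l\xi_l\,\frac{1-\cos\varpi_lt}{\varpi_l^2},\qquad \theta=\epsilon\omega^2\sum_{l,j}M_{lj}\cos j\phi\;\frac{\cos\varpi_lt-\cos j\Omega t}{\varpi_l^2-j^2\Omega^2},\tag{8}$$

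where a term with vanishing denominator is understood as a limit. In particular, $\theta$ contains the component

$$\epsilon H\cos2\phi\,\cos2\Omega t,\qquad H(\gamma_0)=-\omega^2\sum_l\frac{M_{l2}}{\varpi_l^2-4\Omega^2}.\tag{9}$$

By Eq. (6), its frequency $2\Omega$ lies below every frequency present in the density response. The single-temperature theory gives $\theta=-(1+\nu)\partial_x\xi$, which has no such component.

The amplitude $H$ is independent of temperature. It is analytic in $\gamma_0$ and nonzero, except possibly at isolated couplings (SM II D). At weak coupling, $2\Omega\to\sqrt2\,\omega$ and $H\simeq\sqrt{\gamma_0}\,\ln(1/\gamma_0)/4\pi^2$ to logarithmic accuracy.

At strong coupling the overlap $M_{22}$ vanishes, but the detuning vanishes at the same rate (SM II C):

$$M_{22}\simeq-\frac{16}{15\pi\gamma_0},\qquad \delta\omega\equiv\omega_B-2\Omega\simeq\frac{16\,\omega}{15\pi\gamma_0},\qquad H\to\frac14 .\tag{10}$$

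The leading terms of Eq. (8) are then

$$\theta=-\frac\epsilon2\,(1-\cos\omega_Bt)+\frac\epsilon4\cos2\phi\,(\cos2\Omega t-\cos\omega_Bt).\tag{11}$$

The first term is the TG result. The second vanishes if $\gamma_0\to\infty$ at fixed $t$, but is comparable to the first at fixed $t/\gamma_0$. After half a beat, the temperature oscillation has doubled at the trap centre and stopped at the edges.

***3. Momentum distribution and the doubling crossover.***—In a Luttinger liquid, the one-body correlation function is a product of right- and left-moving factors [14]. Each is evaluated at its own temperature [11]:

$$g_1(y)=\rho\,C(\gamma)\prod_\pm\left[\frac{\kappa_\pm/\rho}{\sinh\kappa_\pm|y|}\right]^{1/4K},\qquad \kappa_\pm=\frac{\pi T_\pm}{c}.\tag{12}$$

Here $C(\gamma)$ is the known ground-state amplitude [15] at $\gamma=g/\rho$. We boost each fluid element by its velocity and sum over the cloud, as in Ref. [2]:

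$$n(k,t)=\frac1{2\pi}\int dx\,dy\;e^{-i[k-v(x,t)]y}\,g_1(y;x,t).\tag{13}$$

Equations (1), (3), (12), and (13) determine the phononic part of the momentum distribution at any coupling.

For $T_+=T_-=T$ and $v=0$, the integral over $y$ gives the local distribution

$$\bar n(k;\rho,T)=\frac{C}{\pi}\Big(\frac{2\kappa}{\rho}\Big)^{\Delta-1}\mathrm{Re}\,\mathrm B\Big(\frac\Delta2+\frac{ik}{2\kappa},\,1-\Delta\Big),\tag{14}$$

where $\Delta=1/2K$ and $\mathrm B$ is the Euler beta function. Near the crossover, terms of order $\epsilon$ and $A^2\epsilon^2$ must both be kept. The change of the distribution is then (SM III A)

$$\delta n(k,t)=\int dx\,\Big[(\bar n-\rho\,\partial_\rho\bar n)\,\partial_x\xi+\theta\,T\partial_T\bar n+\tfrac12\dot\xi^{\,2}\,\partial_k^2\bar n\Big],\tag{15}$$

with $\bar n$ evaluated in the initial state. Whenever $H\ne0$, the second term contains a line at $2\Omega$ that is linear in $\epsilon$.

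The amplitudes of the lines at $\omega_B$ and $2\omega_B$ follow from Eq. (8):

$$n_1(k)=\epsilon\omega^2\!\int\! dx\,\Big[\frac{\rho\,\partial_\rho\bar n-\bar n}{\omega_B^2}\,\partial_x\xi_2+T\partial_T\bar n\sum_j\frac{M_{2j}\cos j\phi}{\omega_B^2-j^2\Omega^2}\Big],$$
$$n_2(k)=-\frac{\epsilon^2\omega^4}{4\omega_B^2}\int dx\;\xi_2^2\,\partial_k^2\bar n .\tag{16}$$

For the peak height, the doubling crossover at any $\gamma_0$ is given by $|n_1(0)|=|n_2(0)|$. For the half width $w$ used in Ref. [2], one replaces $n_i(0)$ by $n_i(w)-n_i(0)/2$. Only ground-state data enter these conditions. For the peak height they can be evaluated in closed form in three regimes (SM III B).

(i) *Quasicondensate limit* ($\gamma_0\to0$): Equation (14) becomes a Lorentzian, and Eq. (13) reduces to Eq. (10) of Ref. [2]. The crossover lies at $A_{\rm cr}^2|\epsilon|=231/64$, which has the scaling found there.

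(ii) *TG gas* ($\gamma_0=\infty$): The crossover lies at $A_{\rm cr}^2|\epsilon|=32/\chi\simeq5.22$, where $\chi=\pi^2/4+4G$ and $G$ is Catalan's constant. The Lorentzian approximation of Ref. [3] corresponds to the value $35/8$.

(iii) *Strong but finite coupling* ($\ln A\ll\gamma_0\ll A$): Equation (11) gives

$$\frac{\delta n(0,t)}{n(0,0)}=\frac{\epsilon}{16}\big(4-5\cos\omega_Bt+\cos2\Omega t\big)-\frac{\chi}{64}A^2\epsilon^2\sin^2\omega_Bt .\tag{17}$$

The second-sound line has one fifth of the amplitude of the breathing line, however large $\gamma_0$ is. The two lines beat, while the doubled line keeps a constant amplitude. Comparing amplitudes over a few breathing cycles, we obtain a crossover that depends on time:

$$A_{\rm cr}^2|\epsilon|=\frac{8}{\chi}\sqrt{26-10\cos(\delta\omega\,t)} .\tag{18}$$

The single crossover line of Refs. [2,3] therefore opens into a band,

$$5.22\simeq\frac{32}{\chi}<A^2|\epsilon|<\frac{48}{\chi}\simeq7.83 .\tag{19}$$

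Above the band the doubled frequency always dominates, and below it never does. Inside the band it dominates at first, gives way to the fundamental, and then returns. The cycle lasts $15\pi\gamma_0/16$ trap periods.

This beating differs from that found in classical-field simulations of hot quasicondensates [16]. There the second frequency appears in the density, lies above $\omega_B$, and comes from the thermal tails of the cloud.

Our results have three limitations. They do not cover $T_0\gtrsim c(\rho_0)^2$, which includes the hotter part of the regime studied in Ref. [2]. They omit thermal dephasing, viscosity, and finite-size effects, which vanish in the limit taken here but will restrict the number of beats in an experiment. Finally, we have not excluded isolated zeros of $H$ at intermediate coupling.

In summary, two temperatures carried along sound rays determine the momentum distribution of a cold, trapped 1D Bose gas at any repulsive coupling. They reproduce the known scaling solutions in the two limits where a single temperature suffices. Between those limits they produce a second-sound line below the breathing frequency, and at strong coupling this line makes frequency doubling intermittent.

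---

# Supplemental Material

Section I derives the transport equations, Sec. II treats the modes of the trapped gas, and Sec. III evaluates the momentum distribution.

## I. LOW-TEMPERATURE LIMIT OF GENERALIZED HYDRODYNAMICS

### A. Ground-state identities.

Let $\Lambda(p)=g/[\pi(g^2+p^2)]$. For a Fermi sea $[-q,q]$, the dressing of a function $h$ is defined by

$$h^{\rm dr}(p)=h(p)+\int_{-q}^q\Lambda(p-p')h^{\rm dr}(p')\,dp'=h(p)+\int_{-q}^qR(p,p')h(p')\,dp' .$$

The integral operator has norm less than one. The resolvent $R$ is therefore given by a convergent Neumann series, and is symmetric and positive.

Differentiating the integral equation, a standard technique [18], gives

$$\partial_qh^{\rm dr}(p)=R(p,q)h^{\rm dr}(q)+R(p,-q)h^{\rm dr}(-q),$$
$$\partial_ph^{\rm dr}(p)=(\partial_ph)^{\rm dr}(p)-R(p,q)h^{\rm dr}(q)+R(p,-q)h^{\rm dr}(-q).\tag{S1}$$

Set $Z=1^{\rm dr}(q)$, $\Psi=p^{\rm dr}(q)$, and $a=2R(q,-q)>0$, and let a prime denote $d/dq$. Adding the two identities at $p=q$ yields

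$$Z'=aZ,\qquad \Psi'=Z-a\Psi .\tag{S2}$$

We use the standard relations $K=Z^2$, $c=\Psi/Z$, and $\pi\rho=Z\Psi$ [17]. They imply $\Psi^2=\pi\rho c$ and

$$\rho'=\frac\rho c,\qquad \mu'=c,\qquad \nu=c'=1-2ac,\qquad \frac{\Psi'}{\Psi}=\frac{1+\nu}{2c}.\tag{S3}$$

Thus $\nu<1$ for $q>0$. As $q\to0$, we have $a\to2/(\pi g)$ and $\nu\to1$.

### B. Transport of the thermal width of the Fermi edges.

In GHD, the filling function $f(x,p,t)$ of rapidity $p$ obeys [4]

$$\partial_tf+v^{\rm eff}\partial_xf-(\partial_xV)\,\partial_pf=0,\qquad v^{\rm eff}=p^{\rm dr}/1^{\rm dr},\tag{S4}$$

where the dressing integral now has the measure $f(p')\,dp'$. Write $f=(1+e^{\mathcal E/T_0})^{-1}$. Then $\mathcal E$ obeys the same advection equation as $f$, and initially it is the Yang-Yang pseudoenergy.

By the Sommerfeld expansion, $v^{\rm eff}$ differs by $O(T_0^2)$ from its value for the sharp Fermi sea $\{\mathcal E<0\}=[p_-,p_+]$. Galilean invariance gives $p_\pm=v\pm q$ and $v^{\rm eff}(p_\pm)=v\pm c$. With $D_\pm=\partial_t+(v\pm c)\partial_x$, the zero level of $\mathcal E$ therefore obeys

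$$D_\pm p_\pm=-\partial_xV .\tag{S5}$$

By Eq. (S3), the difference and sum of these equations are Eqs. (1a) and (1b), as found in Ref. [5].

The temperatures are encoded in the slopes $\beta_\pm=\partial_p\mathcal E(p_\pm)$. In equilibrium as $T\to0$, the pseudoenergy is $(p^2/2-\mu)^{\rm dr}$ and vanishes at $\pm q$. Equation (S1) then gives $\beta_\pm=\pm\Psi$. At later times, the filling near each Fermi point is

$$f\simeq\big[1+e^{\beta_\pm(p-p_\pm)/T_0}\big]^{-1},$$

with corrections of order $T_0/c^2$. This is the Fermi edge of an equilibrium gas at the local density and at temperature

$$T_\pm=T_0\,\Psi/|\beta_\pm| .\tag{S6}$$

Differentiate the advection equation for $\mathcal E$ with respect to $p$. On the zero level, $\partial_x\mathcal E=-\beta_\pm\partial_xp_\pm$, so

$$D_\pm\ln|\beta_\pm|=\partial_pv^{\rm eff}(p_\pm)\;\partial_xp_\pm .\tag{S7}$$

To find $\partial_pv^{\rm eff}(p_\pm)$, move the endpoint $p_+$ at fixed $p$:

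$$\frac{\partial v^{\rm eff}(p)}{\partial p_+}=R(p,p_+)\,\frac{1^{\rm dr}(p_+)}{1^{\rm dr}(p)}\,\big[v^{\rm eff}(p_+)-v^{\rm eff}(p)\big].$$

This vanishes at $p=p_+$, and the same argument applies at $p_-$. Hence

$$\partial_pv^{\rm eff}(p_\pm)=\frac{\partial(v\pm c)}{\partial p_\pm}=\frac{1+\nu}{2}.$$

Next, Eq. (S5) gives $D_\pm q=-c\,\partial_xp_\mp$. With Eq. (S3), this becomes $D_\pm\ln\Psi=-\tfrac12(1+\nu)\partial_xp_\mp$. Substituting into Eq. (S6), we obtain

$$D_\pm\ln T_\pm=-\tfrac12(1+\nu)\,\partial_x(p_++p_-)=-(1+\nu)\,\partial_xv ,$$

which is Eq. (1c).

### C. Matching at the edges of the cloud.

The Sommerfeld expansion fails in the layer $q^2\lesssim T_0$. Since $\partial_x\mu\neq0$ at the edge, a phase-space trajectory on the zero level crosses this layer in a time $O(\sqrt{T_0})$.

In the layer $\rho\ll g$, so $v^{\rm eff}\simeq p-2\rho(p-v)/g$. Both $\rho$ and $p-v$ are $O(\sqrt{T_0})$, while $\partial_x\rho=O(1/\sqrt{T_0})$. The gradient of $v^{\rm eff}$ is thus bounded, and the change in the gradient of $\mathcal E$ during the crossing vanishes as $T_0\to0$.

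On approaching the edge, $\partial_xq$ diverges while $\partial_xv$ stays finite, so $|\partial_xp_+/\partial_xp_-|\to1$. Since $|\beta_\pm|=|\partial_x\mathcal E/\partial_xp_\pm|$, Eq. (S6) gives $T_+=T_-$ there.

## II. MODES OF THE TRAPPED GAS

### A. Wave equation for first sound.

In equilibrium $\partial_x\mu=-\omega^2x$. Linearizing Eqs. (1a) and (1b), with $\delta\rho=-\partial_x(\rho\xi)$, gives

$$\ddot\xi+\mathcal L\xi=\epsilon\omega^2x,\qquad \mathcal L=\omega^2+(1+2\nu)\,\omega^2x\,\partial_x-c^2\partial_x^2 .\tag{S8}$$

We use the travel time $s=\phi/\Omega$, as is usual for inhomogeneous Luttinger liquids [19]. Then $\mathcal L=\omega^2-\Psi^{-2}\partial_s\Psi^2\partial_s$. Acting on $u\propto\Psi\xi$, this operator becomes $-\partial_s^2+U$, with $U=\omega^2+\Psi^{-1}\partial_s^2\Psi$. Bounded $\xi$ corresponds to $u=0$ at the edges.

Equation (S2) shows that

$$P\equiv a^2-a'=\frac{\Psi''}{\Psi}=\sqrt K\,\big(K^{-1/2}\big)'' .$$

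Equation (S3) gives $\partial_sq=-\omega^2x$ and $\partial_s^2q=-\omega^2c$. Therefore

$$U=\omega^2+\omega^4x^2P-\tfrac12(1+\nu)\,\omega^2,$$

which is the potential in Eq. (5).

### B. Convexity of $K^{-1/2}$ and proof of Eq. (6).

By translation invariance, $R(q,q)$ equals the resolvent of the interval $[-2q,0]$ evaluated at $(0,0)$. Moving the left endpoint of this interval gives

$$\frac{d}{dq}R(q,q)=2R(q,-q)^2=\frac{a^2}{2}.$$

It follows that

$$P=2\,\frac{dR_{\rm o}}{dq},\qquad R_{\rm o}(q)=R(q,q)-R(q,-q).\tag{S9}$$

The function $R(p,p')-R(p,-p')$ is the resolvent on $[0,q]$ of the kernel $\Lambda(p-p')-\Lambda(p+p')$. In the variables $y=q-p$ and $y'=q-p'$, this kernel reads

$$\Lambda_{\rm o}(y,y')=\Lambda(y-y')-\Lambda(2q-y-y'),\qquad 0\le y,y'\le q .$$

Its Neumann series gives

$$R_{\rm o}=\Lambda_{\rm o}(0,0)+\sum_{m\ge1}\int_{[0,q]^m}d^my\;\Lambda_{\rm o}(0,y_1)\,\Lambda_{\rm o}(y_1,y_2)\cdots\Lambda_{\rm o}(y_m,0).$$

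Now $\Lambda(p)$ decreases with $|p|$, and $|y-y'|\le2q-y-y'$. Hence $\Lambda_{\rm o}$ is nonnegative and increases with $q$ at fixed $y,y'$. The integration domains also grow with $q$, so every term of the series is nondecreasing.

Keeping only the derivative of the first term, $\Lambda(0)-\Lambda(2q)$, we obtain

$$P\ge\frac{16\,g\,q}{\pi(g^2+4q^2)^2}>0 .\tag{S10}$$

Together with $\nu<1$, this gives $U>0$ inside the cloud. The Dirichlet eigenvalues of $-\partial_s^2$ on $[0,\pi/\Omega]$ are $l^2\Omega^2$. The min-max principle then gives $\varpi_l^2>l^2\Omega^2$, which proves Eq. (6).

### C. Strong coupling.

Set $\omega=X=1$, $\eta=1/\gamma_0$, and $x=-\cos\alpha$. To first order in $\eta$, we have $aq=2\eta\sin\alpha$. Equation (S3) gives $c=q-aq^2$ and $\mu=q^2/2-aq^3/3$. Since $\sqrt{2\mu}=\sin\alpha$,

$$\nu=1-4\eta\sin\alpha,\qquad c=\sin\alpha\,\big(1-\tfrac43\eta\sin\alpha\big).$$

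Equation (2) then yields

$$4\Omega^2=4-\frac{64\eta}{3\pi}.\tag{S11}$$

Write the breathing mode as $\xi_2=x+\eta F(x)$, with $\omega_B^2=4-b\eta$. At order $\eta$, the equation $\mathcal L\xi_2=\omega_B^2\xi_2$ reads

$$(1-x^2)\,\partial_x^2F-3x\,\partial_xF+3F=bx-8x\sqrt{1-x^2}.\tag{S12}$$

Differentiating once and setting $\sigma=\partial_xF$, we obtain

$$\partial_\alpha^2\sigma+4\cot\alpha\;\partial_\alpha\sigma=b+\frac{8\cos2\alpha}{\sin\alpha}.\tag{S13}$$

For the regular solution, $\sigma$ and $\partial_\alpha\sigma$ are bounded. Two moments of this equation give everything we need.

First, multiply by $\sin^4\alpha$ and integrate over $(0,\pi)$. The left side is a total derivative, so $0=3\pi b/8-32/5$. Thus $b=256/(15\pi)$, the known shift of the breathing frequency [20]. With Eq. (S11),

$$\omega_B^2-4\Omega^2=\frac{64\eta}{15\pi}.\tag{S14}$$

As a check, first-order perturbation theory in $U\simeq2\eta\sin\phi$ gives the same value, $(4\eta/\pi)\int_0^\pi\sin\phi\,\sin^22\phi\,d\phi$.

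Second, multiply Eq. (S13) by $\sin^2\alpha$ and integrate by parts:

$$-2\int_0^\pi\sigma\cos2\alpha\,d\alpha=\frac{\pi b}{2}-\frac{16}{3}=\frac{16}{5}.$$

Now $(1+\nu)\partial_x\xi_2=2+\eta(2\sigma-4\sin\alpha)$. Its zeroth-order part is constant, so the $O(\eta)$ difference between $\phi$ and $\alpha$ does not contribute at first order. We find $M_{20}=2+O(\eta)$ and

$$M_{22}=\frac{2\eta}{\pi}\Big(-\frac{16}{5}+\frac83\Big)=-\frac{16\eta}{15\pi}.\tag{S15}$$

Every other term of Eq. (8) is $O(\eta)$ at all times:

- For $l=2$ and $j\ge4$, the overlap is $O(\eta)$ and the denominator stays finite.
- For $l\ge4$ and $j\ne l$, the component $\xi_l$ is $O(\eta)$ and the denominator stays finite.
- For $l=j\ge4$, the denominator is a positive multiple of $\eta$ at leading order. However, $\xi_l$ is then $\eta$ times a multiple of the Chebyshev polynomial $\sin l\phi/\sin\phi$. Its $x$ derivative has degree $l-2$ in $\cos\phi$ and contains no $\cos l\phi$, so $M_{ll}=O(\eta^2)$.

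The right side of Eq. (S12) has Chebyshev coefficients $O(l^{-3})$, so those of $F$ are $O(l^{-5})$. The sum over $l$ therefore converges for each $j$. Equations (S14) and (S15) now give Eqs. (10) and (11).

### D. The amplitude $H$ at general and weak coupling.

Equation (9) is equivalent to

$$H=-\frac2\pi\int_0^\pi(1+\nu)\,\partial_x\zeta\,\cos2\phi\,d\phi,\qquad(\mathcal L-4\Omega^2)\,\zeta=\omega^2x ,\tag{S16}$$

with $\zeta$ bounded and odd in $x$. The eigenvalues of $\mathcal L$ on odd functions are at least $\omega_B^2>4\Omega^2$. Hence $\zeta$ exists and is unique for every finite $\gamma_0>0$.

*Analyticity.* After the rescaling $p\to qp$, the dressing equation is analytic in $q$ on $[0,\infty)$. So are $Z$, $\Psi$, and $\mu$. Because $\mu'=c$ and $\mu\simeq q^2/2$ at small $q$, the variable $r=\sqrt{2\mu}$ is an analytic coordinate on this half-line.

Parametrize the cloud by $r=r_0\sin\alpha$ and $\omega x=-r_0\cos\alpha$. Then $ds/d\alpha=r/(\omega c)$ is positive and analytic. The equation for $\Psi\zeta$ is a regular Dirichlet problem on $0\le\alpha\le\pi/2$, with coefficients analytic in $(\alpha,r_0)$. Its unique solution is analytic in both variables. So is $\zeta$, because $\Psi$ has a simple zero at the edge.

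The equation $\partial_s(\Psi^2\partial_s\zeta)=\Psi^2[(\omega^2-4\Omega^2)\zeta-\omega^2x]$ gives $\partial_s\zeta=O(s)$ at the edge. Thus $\partial_x\zeta=\partial_s\zeta/c$ is analytic as well, and $H$ is analytic in $\gamma_0$. Since $H\to1/4$ at strong coupling, its zeros, if any, are isolated.

*Weak coupling.* The following estimate has logarithmic accuracy, and no other result depends on it. Set $\omega=X=1$ and $S=\sqrt{1-x^2}$. The expansion $c^2\simeq g\rho(1-\sqrt\gamma/2\pi)$ gives $\nu\simeq\tfrac12+\tau/S$, with $\tau=\sqrt{\gamma_0}/8\pi$.

At zeroth order $4\Omega^2=2$ and $\zeta=x$. A shift of $\Omega$ only rescales this solution and does not affect $H$ at first order. The remaining correction $\tau\zeta_1$ obeys

$$-\zeta_1+2x\,\partial_x\zeta_1-\tfrac12S^2\,\partial_x^2\zeta_1=-2x/S .$$

Near the edges, the solution that matches a bounded strain has $\partial_x\zeta_1\simeq-4/(3S)$. Hence $(1+\nu)\partial_x\zeta\simeq\text{const}-\tau/S$. The integral in Eq. (S16) is logarithmic at each edge and is cut off at $S\sim\sqrt{\gamma_0}$, where the local coupling reaches unity. This gives $H\simeq(2\tau/\pi)\ln(1/\gamma_0)$, as quoted in the main text.

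## III. MOMENTUM DISTRIBUTION

### A. Weak-quench expansion and the second-sound line.

Equation (14) follows from the substitution $z=e^{-2\kappa y}$, which gives

$$\int_0^\infty e^{-iky}\,(2\sinh\kappa y)^{-\Delta}\,dy=\frac1{2\kappa}\,\mathrm B\Big(\frac\Delta2+\frac{ik}{2\kappa},\,1-\Delta\Big).$$

To expand Eq. (13), label each fluid element by its initial position. Its length changes by the factor $1+\partial_x\xi$, and its density changes by $-\rho\,\partial_x\xi$. This gives the first term of Eq. (15).

Equation (12) is symmetric in $T_+$ and $T_-$, so only their mean enters at first order. This gives the second term.

The term linear in $v$ vanishes because $v$ is odd in $x$. The quadratic term has relative size $A^2\epsilon^2$ and is the third term of Eq. (15). The omitted terms have relative size $\epsilon^2$, $A^2\epsilon^3$, or $A^4\epsilon^4$, up to logarithms of $A$. Near the crossover all of them are of order $\epsilon^2$.

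The line at $2\Omega$ in the second term has amplitude $\epsilon H$ times the Fourier transform of

$$I(y)=\int dx\,\cos2\phi\;T\partial_Tg_1=-\int dx\,\cos2\phi\;\Delta\,(\kappa y\coth\kappa y-1)\,g_1(y).$$

At large $|y|$, $g_1$ decays as $e^{-T_0|y|/2\rho}$. The integral is then dominated by the trap centre, where $\rho$ is largest and $\cos2\phi=-1$. Therefore $I(y)>0$ for large $|y|$, and its Fourier transform cannot vanish identically. The line is present in $n(k,t)$ whenever $H\neq0$.

### B. Peak height in the limiting regimes.

*Quasicondensate.* For $K\to\infty$, Eq. (14) becomes $\bar n=(2\rho l_\phi/\pi)/(1+4l_\phi^2k^2)$, with $l_\phi=\rho/T$. The flow has $\partial_x\xi=\frac\epsilon3(1-\cos\omega_Bt)$ and $\theta=-\frac32\partial_x\xi$. The parabolic density profile enters through the ratio

$$\frac{\int_0^1z^2(1-z^2)^4\,dz}{\int_0^1(1-z^2)^2\,dz}=\frac{16}{231}.$$

Equation (15) then gives

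$$\frac{\delta n(0,t)}{n(0,0)}=\frac\epsilon6\,(1-\cos\omega_Bt)-\frac{64}{693}A^2\epsilon^2\sin^2\omega_Bt .$$

The two harmonics have equal amplitudes at $A^2|\epsilon|=231/64$.

*Strong coupling.* For $\gamma_0\gg\ln A$, we may set $\Delta=1/2$ and $\kappa=T/\rho$ in Eq. (14). Then $\bar n(0)\propto\rho/\sqrt T$, so the first term of Eq. (15) vanishes at $k=0$.

Differentiating the beta function twice gives $\partial_k^2\bar n(0)=-\chi\,\bar n(0)/\kappa^2$. In terms of the digamma function $\psi$ and its derivative $\psi^{(1)}$,

$$\chi=\tfrac14\Big\{\big[\psi(\tfrac34)-\psi(\tfrac14)\big]^2+\psi^{(1)}(\tfrac14)-\psi^{(1)}(\tfrac34)\Big\}=\frac{\pi^2}{4}+4G .$$

Hence

$$\frac{\delta n(0,t)}{n(0,0)}=-\frac12\langle\theta\rangle-\frac\chi2\Big\langle\frac{v^2}{\kappa^2}\Big\rangle ,$$

where the average has weight $\rho\,dx\propto\sin^2\phi\,d\phi$, and

$$v/\kappa=-\tfrac12A\epsilon\,\sin\phi\,\cos\phi\,\sin\omega_Bt .$$

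Using Eq. (11) with $\langle\cos2\phi\rangle=-\tfrac12$ and $\langle\sin^2\phi\cos^2\phi\rangle=\tfrac18$, we obtain Eq. (17).

The doubled line in Eq. (17) has amplitude $\chi A^2\epsilon^2/128$. The two nearly degenerate lines have the joint envelope $|\epsilon|\,|5-e^{i\delta\omega t}|/16$. Equating these gives Eq. (18), whose extremes give Eq. (19). Setting $\delta\omega=0$ gives the TG value in regime (ii).
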